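\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{AF-embedding of crossed products of AH-algebras:\\ a short proof of Lin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

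\begin{document}

\maketitle

\begin{abstract}
Let a finitely generated abelian group $G$ act on a unital AH-algebra $C.$
A theorem of H. Lin says that $C\rtimes G$ embeds into a unital simple
AF-algebra exactly when the action preserves a faithful tracial state.
We give a short proof. Besides standard facts about AF-algebras and
hyperfinite von Neumann algebras, it uses Kasparov's Weyl--von Neumann
theorem and one application of the Universal Coefficient Theorem.
No quasidiagonality, stable uniqueness or classification theorem for
embeddings is quoted.
\end{abstract}

\section{Introduction}

The study of AF-embeddings of transformation group \CA s begins with
actions of $\Z,$ for which Pimsner (\cite{Pi}) found a dynamical criterion.
Voiculescu (\cite{V2}) raised the corresponding problem for $\Z^2.$
N. Brown treated actions of $\Z$ on AF-algebras (\cite{Bn1}) and of $\Z^k$ on
UHF-algebras (\cite{Bn2}), and Matui (\cite{Ma}) treated actions of $\Z$ on unital
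simple A$\mathbb{T}$-algebras of real rank zero. In 2007 Lin (\cite{Ln}) settled
the version of the problem in which the AF-algebra is unital and simple.
His theorem, which we reprove as Theorem \ref{MT}, is the following.
{\it For an action $\Lambda$ of a finitely generated abelian group $G$ on a
unital AH-algebra $C,$ an embedding of $C\rtimes_\Lambda G$ into a unital
simple AF-algebra exists if and only if some faithful tracial state of $C$
is $\Lambda$-invariant.}

Lin's proof rests on his classification of monomorphisms from AH-algebras,
and carries four existence, uniqueness and homotopy statements through an
induction on the rank of $G.$ The simplest proof known to us is
Schafhauser's (\cite{S2}; see \cite{S3} for a current account). It applies to
every separable exact \CA\ which satisfies the Universal Coefficient Theorem
(UCT) and has a faithful amenable trace. It starts from the quasidiagonality
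theorem (\cite{TWW}, \cite{S1}) and then classifies the embeddings into an
ultrapower of an AF-algebra. The classification needs Connes' theorem,
the $K$-theory, stability and corona factorization of the trace-kernel ideal,
the Elliott--Kucerovsky theorem (\cite{EK}), a $KK$-existence theorem, and a
$KK$-uniqueness theorem (\cite{DE} or \cite{Sz}).

We show that none of these results is needed to produce an embedding.
The crossed product $A$ lies in the hyperfinite factor $R,$ which is the
weak closure of a suitable simple AF-algebra $B.$ Let $E$ be the algebra of
bounded sequences in $B$ which converge in the trace norm, taken modulo the
norm-null sequences. It is enough to find one lifting $A\to E$ of the
inclusion $A\subset R$ which is approximately unitarily equivalent to its own
subsequences. Two observations provide it.

The first is that the extra direct summand which always appears in
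extension theory can be removed by a formula. By Kasparov's theorem, this
summand may be taken to be the representation of $A$ on $L^2(B).$ A single
element $y\in E$ with $y^*xy=\tau(x)y^*y$ for enough $x$ generates a copy of that
representation inside $E,$ and yields a homomorphism which deletes the
summand (Lemma \ref{Abs}). We apply this homomorphism both to construct
liftings and to show that homotopic liftings are approximately unitarily
equivalent.

The second is that the $K$-theory can be dealt with before any sequences
are introduced, in the mapping cylinder of the inclusion of $B$ into a
separable subalgebra of $R.$ All later choices range over path connected
sets. Our lifting is therefore homotopic to its subsequences by construction,
and there is no $KK$-class to compare.

Several ingredients are borrowed. The idea of treating the problem as the
splitting of a trace-kernel extension is Schafhauser's (\cite{S1}, \cite{S2}),
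as are the choice of $B$ and the passage to a non-unital inclusion.
Evaluating a homotopy at a quasicentral approximate unit goes back to
Voiculescu (\cite{V1}); see \cite{CS} and especially \cite{Sh}, where it is done
for mapping cylinders. Split extensions and mapping cylinders were used for
AF-embeddings by Spielberg (\cite{Sp}) and Ozawa (\cite{Oz}). The construction
of $y$ is an easy case of Popa's local quantization (\cite{Po}), employed much as
Matui and Sato (\cite{MS}) employ excision. Other debts are noted where they
occur. Our contribution is the two observations above and the proof that
results from them.

Section 2 fixes notation and states the results we quote. Section 3
constructs the homomorphism which deletes the summand. Section 4 passes from
homotopies to unitary equivalences, and from these to embeddings.
Section 5 treats the mapping cylinder. The pieces are assembled in
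Section 6 and applied to crossed products in Section 7.

\section{Preliminaries}

\begin{NN}
Homomorphisms are $*$-homomorphisms and need not be unital. Tensor products
of \CA s are minimal. A homotopy is a point-norm continuous path of
homomorphisms. We write $L(\cdot)$ and $K(\cdot)$ for the adjointable and the
compact operators on a Hilbert space or module, and $\tau_*$ for the map from
$K_0$ to $\R$ induced by a trace $\tau.$
\end{NN}

\begin{NN}\label{AH}
An AH-algebra is the inductive limit of a sequence of algebras $PM_l(C(X))P,$
with $X$ a finite CW complex and $P$ a projection. The class $\mathcal N$ of
separable nuclear \CA s satisfying the UCT contains the AH-algebras and is
closed under crossed products by $\Z$ (\cite{RS}, or 22.3 of \cite{Bl}).
\end{NN}

\begin{NN}\label{B}
Let $\D\subset\R$ be a countable $\Q$-linear subspace containing $1.$
By \cite{EHS} there is a unital simple AF-algebra $B$ with a unique tracial
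state $\tau$ such that $\tau_*:K_0(B)\to\D$ is an order isomorphism.
In particular, if $p,q\in B$ are projections and $\tau(q)\le\tau(p),$ then $q$ is
equivalent to a subprojection of $p.$ Let $B_0\subset B$ be a dense increasing
union of finite dimensional unital \SCA s.

Put $\|x\|_2=\tau(x^*x)^{1/2},$ $H=L^2(B,\tau)$ and $R=B''\subset L(H).$
Then $R$ is the hyperfinite II$_1$ factor. It contains no non-zero compact
operator, $K_1(R)=0,$ and $\tau_*:K_0(R)\to\R$ is an isomorphism.
By Kaplansky's theorem and functional calculus, every projection of $R$ is a
$\|\cdot\|_2$-limit of projections of $B_0.$

A von Neumann algebra with separable predual and a given faithful normal
tracial state is called hyperfinite if its finite subsets can be approximated in
$\|\cdot\|_2$ from finite dimensional $*$-subalgebras. Every such algebra has a
unital trace preserving embedding into $R$ (\cite{MvN}; see Section XVI.1 of
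\cite{Ta}).
\end{NN}

\begin{NN}\label{E}
Let $E\subset\ell^\infty(B)/c_0(B)$ be the \SCA\ of classes of bounded sequences
which converge in $\|\cdot\|_2$ to an element of $R.$ Taking the limit defines
a homomorphism $\lambda,$ which is onto by Kaplansky's theorem. So we have an
extension
$$
0\to J\to E\stackrel{\lambda}{\to}R\to 0.
$$
We identify $B$ with the constant sequences and write $\tau$ also for
$\tau\circ\lambda.$ A strictly increasing map $r:\N\to\N$ gives an endomorphism
$r^*:(x_n)\mapsto(x_{r(n)})$ of $E,$ and
\begin{equation}\label{rstar}
\lambda\circ r^*=\lambda,\qquad r^*|_B=\id_B.
\end{equation}
Let $\Sep$ be the set of separable \SCA s of $E$ which contain $B.$
For $S\in\Sep$ put $J_S=S\cap J.$ By (\ref{rstar}), $r^*(S)\in\Sep$ and
$J_{r^*(S)}=r^*(J_S).$
\end{NN}

\begin{NN}\label{diag}
We shall use the usual diagonal argument. Let $P_1,P_2,\dots$ be
non-commutative $*$-polynomials in one variable with coefficients in $E.$
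Suppose that for each $m$ there is a contraction $z^{(m)}\in J$ with
$\|P_j(z^{(m)})\|<1/m$ for $j\le m.$ Then some contraction $z\in J$ satisfies
$P_j(z)=0$ for all $j,$ and $z$ may be taken positive if the $z^{(m)}$ are positive.
Indeed, fix representing sequences and choose $n_1<n_2<\cdots$ so that, for
$n\ge n_m,$ the $m$ inequalities hold in the $n$-th coordinate and
$\|z^{(m)}_n\|_2<1/m.$ Put $z_n=z_n^{(m)}$ for $n_m\le n<n_{m+1}.$
\end{NN}

The proof depends on the next two classical theorems. The first is Theorem 6
of \cite{Ka}, applied to $A+\C 1.$

\begin{thm}[Kasparov]\label{Kas}
Let $A\subset L(H)$ be a separable nuclear \CA\ such that $1\notin A$ and
$(A+\C1)\cap K(H)=0.$ Let $S$ be a separable \CA\ and let
$\gamma:A\to L(S\otimes H)$ be a homomorphism. Then there are unitaries
$U_n:(S\otimes H)\oplus(S\otimes H)\to S\otimes H$ such that, for each $a\in A,$ the operators
$$
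U_n\,\diag(\gamma(a),1\otimes a)\,U_n^*-1\otimes a
$$
belong to $S\otimes K(H)$ and tend to $0$ in norm.
\end{thm}

\begin{thm}[Rosenberg--Schochet]\label{UCT}
Let $0\to I\to Y\to A\to 0$ be an extension of separable \CA s with
$A\in\mathcal N.$ Suppose that $K_0(I)$ and $K_1(I)$ are divisible and that both
boundary maps in $K$-theory vanish. Then the class of the extension in
$\mathrm{Ext}(A,I)$ is zero.
\end{thm}

This is the special case of the UCT (\cite{RS}, or 23.1.1 of \cite{Bl}) in which
the term $\mathrm{Ext}^1_{\Z}(K_*(A),K_*(I))$ vanishes by divisibility. The conclusion
means that the stabilized Busby invariant lifts to a homomorphism into the
multiplier algebra, once a suitable split extension has been added to it.

\section{An absorption lemma}

\begin{df}
Let $S\in\Sep.$ A {\it cut-off} for $S$ is a positive contraction $h\in J$ such that
$$
hx=xh\quad\text{and}\quad hd=d\qquad(x\in S,\ d\in J_S).
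$$
A {\it trace vector} for $S$ is an element $y\in J$ such that
$$
y^*xy=\tau(x)\,y^*y\quad\text{and}\quad y^*y\,d=d\qquad(x\in S,\ d\in J_S).
$$
A trace vector satisfies
\begin{equation}\label{norm}
\|xy\|=\|\lambda(x)\|_2\,\|y\|\quad(x\in S),\qquad\text{and so}\qquad J_S\,y=0.
\end{equation}
A cut-off or trace vector for $S$ is also one for each smaller member of
$\Sep,$ and $r^*$ carries it to one for $r^*(S).$
\end{df}

The existence of cut-offs is well known (see Section 4 of \cite{KR}).

\begin{lem}\label{exist}
Let $S\in\Sep.$ The set of cut-offs for $S$ is non-empty and convex.
The set of trace vectors for $S$ is non-empty and path connected.
\end{lem}

\begin{proof}
To obtain a cut-off $h,$ apply \ref{diag} to an approximate unit of $J_S$
which is quasicentral in $S.$ Convexity is clear.

Represent $h$ by positive contractions $h_n\in B_0$ and let $q$ be the class of
the projections $q_n=\chi_{(1/2,1]}(h_n).$ Since $q_n\le 2h_n$ and
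$1-q_n\le 2(1-h_n),$ we have $q\in J$ and $qd=d$ for $d\in J_S.$
By \ref{diag}, a trace vector exists provided that, for each finite set
$\F\subset S\cap\ker\tau$ and each $\ep>0,$ there is $y\in J$ with
\begin{equation}\label{goal}
y^*y=q\quad\text{and}\quad\|y^*xy\|\le\ep\quad(x\in\F).
\end{equation}

As $R$ is an infinite tensor product of copies of $M_2,$ there are a unital
subalgebra $M_l\otimes M_l\subset R$ and elements $z_x\in M_l\otimes 1$ of trace
zero with $\sum_{x\in\F}\|\lambda(x)-z_x\|_2^2<\ep^2.$ The vectors
$$
l^{-1/2}\sum_{j\in\Z/l}e^{2\pi i j\mu/l}\,\delta_j\otimes\delta_{j+\nu}
\qquad(\mu,\nu\in\Z/l)
$$
form an orthonormal basis of $\C^l\otimes\C^l,$ and each induces the tracial
state on $M_l\otimes 1.$ The corresponding rank one projections $p_{\mu\nu}$
thus have sum $1$ and satisfy $p_{\mu\nu}z_xp_{\mu\nu}=0.$ Hence
$\sum_{\mu,\nu}\sum_x\|p_{\mu\nu}\lambda(x)p_{\mu\nu}\|_2^2<\ep^2,$
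and one of these projections, say $p,$ satisfies
\begin{equation}\label{small}
\sum_{x\in\F}\|p\lambda(x)p\|_2^2<\ep^2\tau(p).
\end{equation}
The inequality is strict, so we may replace $p$ by a projection in $B_0.$
Represent each $x\in\F$ by a sequence $(x_n)$ in $B_0,$ and put
$$
c_n=\sum_{x\in\F}(px_np)^*(px_np),\qquad p_n=p-\chi_{(\ep^2,\infty)}(c_n).
$$
Then $\|p_nx_np_n\|\le\ep$ and $\tau(p_n)\ge\tau(p)-\ep^{-2}\tau(c_n).$
The last expression has a positive limit by (\ref{small}), whereas
$\tau(q_n)\to0.$ So for large $n$ there is $y_n\in B$ with $y_n^*y_n=q_n$ and
$y_ny_n^*\le p_n.$ The class $y$ of $(y_n)$ lies in $J$ and satisfies (\ref{goal}).

Finally, let $y$ and $y'$ be trace vectors for $S,$ and let $y''$ be a trace vector
for $S'=C^*(S,y,y').$ Since $y^*S\subset J_{S'},$ (\ref{norm}) gives $y^*Sy''=0.$
It follows that $(\cos s)y+(\sin s)y''$ is a trace vector for $S$ for every $s.$
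This joins $y$ to $y'',$ and $y'$ is joined to $y''$ in the same way.
\end{proof}

\begin{df}\label{sharp}
Fix an orthonormal basis $b_1,b_2,\dots$ of $H$ consisting of elements of $B.$
Put $\hat H=\C\oplus H$ and $\K=K(\hat H).$ Let $e_{ij}$ ($i,j\ge0$) be the matrix
units of $\K,$ the index $0$ referring to the summand $\C.$ For an element $x$ of
a unital \CA\ $S$ and for $a\in R\subset L(H),$ write
$$
x\oplus a=x\otimes e_{00}+1\otimes a\in S\otimes L(\hat H).
$$
For $S\in\Sep$ define
$$
S^\sharp=\{x\oplus\lambda(x):x\in S\}+J_S\otimes\K.
$$
This is the sum of a unital \SCA\ and a closed ideal of $S\otimes L(\hat H),$ so it
is a unital \CA.
\end{df}

\begin{lem}\label{Abs}
Let $y$ be a trace vector for $S\in\Sep.$ Put $y_0=1$ and $y_i=b_iy$ for $i\ge1.$
There is a unique unital homomorphism $\Gamma_y:S^\sharp\to E$ such that
\begin{equation}\label{Gamma}
\Gamma_y(x\oplus\lambda(x))=x,\qquad\Gamma_y(d\otimes e_{ij})=y_i\,d\,y_j^*
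\qquad(x\in S,\ d\in J_S).
\end{equation}
It maps $J_S\otimes\K$ into $J$ and depends point-norm continuously on $y.$
\end{lem}

\begin{proof}
For $i,j\ge1$ we have $y_i^*y_j=\delta_{ij}\,y^*y$ and, by (\ref{norm}), $J_Sy_j=0.$
Therefore
$$
d\,y_i^*y_j\,d'=\delta_{ij}\,dd'\qquad(d,d'\in J_S,\ i,j\ge0).
$$
So the second formula in (\ref{Gamma}) defines a homomorphism
$\Gamma:J_S\otimes\K\to J.$ We claim that
\begin{equation}\label{module}
\Gamma\big((x\oplus\lambda(x))c\big)=x\,\Gamma(c)\qquad(x\in S,\ c\in J_S\otimes\K).
\end{equation}
It suffices to take $c=d\otimes e_{ij}.$ The case $i=0$ is immediate.
For $i\ge1,$ expand $\lambda(x)b_i=\sum_{l\ge1}\alpha_lb_l$ in $H.$ Then
$$
(x\oplus\lambda(x))c=\sum_{l\ge1}\alpha_l\,d\otimes e_{lj}\qquad\text{and}\qquad
xy_i=\sum_{l\ge1}\alpha_ly_l
$$
in norm, the latter by (\ref{norm}). This proves (\ref{module}).

If $x\oplus\lambda(x)$ belongs to $J_S\otimes\K,$ then applying $\lambda\otimes\id$ shows that
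$\lambda(x)=0,$ and so $\Gamma(x\oplus\lambda(x))=\Gamma(x\otimes e_{00})=x.$ Hence
$\Gamma_y((x\oplus\lambda(x))+c)=x+\Gamma(c)$ is a well defined $*$-linear map. It is
multiplicative by (\ref{module}) and its adjoint. Continuity in $y$ is clear on
the elements in (\ref{Gamma}), and these span a dense subspace.
\end{proof}

\section{Approximate unitary equivalence of liftings}

\begin{NN}\label{A}
In Sections 4--6, $A$ is a separable nuclear \SCA\ of $pRp,$ where $p\in R$ is
a projection different from $1.$ Then $A\subset L(H)$ satisfies the hypotheses
of \ref{Kas}. A {\it lifting} is a homomorphism $\psi:A\to E$ with
$\lambda\circ\psi=\id_A.$ Two liftings are {\it homotopic} if they are joined by a
homotopy consisting of liftings.
\end{NN}

The cyclic shift in the next proof is a familiar device from stable
uniqueness theorems (see \cite{Da}). The importance of making the unitary trivial
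modulo the ideal is known from \cite{DE}.

\begin{lem}\label{Uni}
Homotopic liftings are approximately unitarily equivalent in $E.$
\end{lem}

\begin{proof}
Let $\psi_s$ ($0\le s\le1$) be a homotopy of liftings, let $\F=\F^*\subset A$ be
finite and let $\ep>0.$ Choose $0=s_0<\dots<s_m=1$ so that
$\|\psi_{s_j}(a)-\psi_{s_{j-1}}(a)\|<\ep$ for $a\in\F$ and $1\le j\le m.$ Put
$$
\gamma=\diag(\psi_{s_1},\dots,\psi_{s_m}),\qquad Q_0=\diag(\psi_0,\gamma),\qquad
Q_1=\diag(\psi_1,\gamma).
$$
A cyclic permutation matrix $c\in M_{m+1}$ conjugates $Q_0$ to
$\diag(\psi_{s_m},\psi_{s_0},\dots,\psi_{s_{m-1}}),$ which is within $\ep$ of $Q_1$ on $\F.$
Write $c=e^{iX}$ with $X=X^*\in M_{m+1}.$ Take $S\in\Sep$ containing every
$\psi_{s_j}(A)$ and a cut-off $h$ for $S.$ Put $T=C^*(S,h)$ and
$$
w=\exp(i\,h\otimes X)\in 1+J_T\otimes M_{m+1}.
$$
Both $w$ and $c$ commute with $\psi_0(a)\otimes1,$ and $wdw^*=cdc^*$ for
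$d\in J_S\otimes M_{m+1}.$ Since $Q_0(a)-\psi_0(a)\otimes1\in J_S\otimes M_{m+1},$
we get $wQ_0(a)w^*=cQ_0(a)c^*.$ Thus
\begin{equation}\label{wQ}
\|wQ_0(a)-Q_1(a)w\|<\ep\qquad(a\in\F).
\end{equation}

Regard $T^m$ as a direct summand of $T\otimes H$ and extend $\gamma$ by zero.
Restricting a unitary given by \ref{Kas} to $T^m,$ we obtain an adjointable
isometry $v:T^m\to T\otimes H$ with $\|v\gamma(a)-(1\otimes a)v\|<\ep$ for $a\in\F.$ Put
$$
V=\diag(1,v):T^{m+1}\to T\otimes\hat H,\qquad W=1+V(w-1)V^*.
$$
The columns of $V$ are norm limits of finitely supported columns, so
$W-1\in J_T\otimes\K.$ Hence $W$ is a unitary of $T^\sharp.$

For $i=0,1$ let $P_i(a)=\psi_i(a)\oplus a\in T^\sharp.$ Fix $a\in\F$ and omit it from
the notation. We have
$$
\|V^*P_0-Q_0V^*\|<\ep,\qquad\|P_1V-VQ_1\|<\ep,\qquad P_0-P_1=V(Q_0-Q_1)V^*.
$$
Therefore
$$
WP_0-P_1W=P_0-P_1+V(w-1)V^*P_0-P_1V(w-1)V^*
$$
is within $4\ep$ of $V(wQ_0-Q_1w)V^*.$ By (\ref{wQ}) its norm is less than $5\ep.$
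Now take a trace vector $y$ for $T$ and apply $\Gamma_y.$ The unitary
$u=\Gamma_y(W)\in E$ satisfies $\|u\psi_0(a)-\psi_1(a)u\|<5\ep$ for all $a\in\F.$
\end{proof}

The next lemma is the intertwining through reparametrizations of Kirchberg,
Phillips and Gabe (Theorem 4.3 of \cite{Ga}). We include the argument.

\begin{lem}\label{Int}
Suppose that a lifting $\psi$ is approximately unitarily equivalent to
$r^*\circ\psi$ for every strictly increasing $r:\N\to\N.$ Then there is a
homomorphism $\phi:A\to B$ with $\tau\circ\phi=\tau|_A.$
\end{lem}

\begin{proof}
Let $(\psi_n(a))_n$ represent $\psi(a),$ and let $a_1,a_2,\dots$ be dense in $A.$
We claim that for each $l$ there is $n_l$ such that, whenever $m>n\ge n_l,$
some unitary $u\in B$ satisfies
$$
\|u\psi_m(a_j)u^*-\psi_n(a_j)\|<2^{-l}\qquad(j\le l).
$$
Otherwise there are $r(1)<r'(1)<r(2)<r'(2)<\cdots$ such that no pair
$(n,m)=(r(i),r'(i))$ admits such a unitary. But $r^*\circ\psi$ and $(r')^*\circ\psi$ are
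approximately unitarily equivalent, and each unitary of $E$ is represented by a
sequence of unitaries of $B.$ This contradiction proves the claim.

We may take $n_1<n_2<\cdots.$ Multiplying the unitaries given by the claim, we
find unitaries $u_l\in B$ such that $(u_l\psi_{n_l}(a_j)u_l^*)_l$ is a Cauchy
sequence for each $j.$ The homomorphism $a\mapsto(u_l\psi_{n_l}(a)u_l^*)_l$ from $A$ to
$\ell^\infty(B)/c_0(B)$ thus sends each $a_j,$ and hence all of $A,$ into $B.$ Call
it $\phi.$ Then $\tau(\phi(a))=\lim_l\tau(\psi_{n_l}(a))=\tau(a).$
\end{proof}

\section{Mapping cylinders}

\begin{NN}\label{Z}
For a separable \CA\ $D$ with $B\subset D\subset R,$ put
$$
Z=\{f\in C([0,1],D):f(1)\in B\},\qquad I=\{f\in Z:f(0)=0\}.
$$
A homomorphism $\Theta:Z\to E$ is called {\it admissible} if it is unital and
$\lambda(\Theta(f))=f(0)$ for all $f\in Z.$
\end{NN}

\begin{lem}\label{Cyl}
For every such $D$ there is an admissible $\Theta$ which, for each strictly
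increasing $r,$ is homotopic to $r^*\circ\Theta$ through admissible homomorphisms.
\end{lem}

\begin{proof}
Take $S\in\Sep$ with $D\subset\lambda(S),$ and a cut-off $h$ for $S.$ As $h$ commutes
with $S,$ there is a unital homomorphism $F\mapsto F(h)$ from $C([0,1],S)$ to $E$
which sends $g\otimes x$ to $g(h)x.$ It satisfies $\lambda(F(h))=\lambda(F(0)).$ It
vanishes on $C_0([0,1),J_S),$ because $g(h)d=g(1)d$ for $d\in J_S.$

Let $f\in Z.$ Lifting $f-f(1)\in C_0([0,1),D)$ to $C_0([0,1),S),$ we find
$F\in C([0,1],S)$ with $\lambda\circ F=f$ and $F(1)=f(1)\in B.$ Any two such
functions differ by an element of $C_0([0,1),J_S).$ So
$\Theta_{S,h}(f)=F(h)$ defines an admissible homomorphism, which depends
continuously on $h.$

Put $\Theta=\Theta_{S,h},$ $S'=r^*(S)$ and $h'=r^*(h).$ By (\ref{rstar}),
$r^*\circ\Theta=\Theta_{S',h'}.$ Let $h''$ be a cut-off for $S''=C^*(S,S').$ Then
$\Theta_{S,h''}=\Theta_{S'',h''}=\Theta_{S',h''}.$ The line segments from $h$ to
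$h''$ and from $h''$ to $h'$ give the required homotopy.
\end{proof}

The following lemma is the only place where the UCT is used.

\begin{lem}\label{Split}
Let $A$ be as in {\rm\ref{A}}, with $A\in\mathcal N$ and $\tau_*(K_0(A))\subset\D.$
Then, for a suitable $D$ containing $A,$ there is a homomorphism
$\theta:A\to Z\otimes L(\hat H)$ each of whose values has the form
\begin{equation}\label{theta}
\theta(a)=(f\oplus a)+c,\qquad\text{with}\quad f\in Z,\quad f(0)=a,\quad c\in I\otimes\K.
\end{equation}
\end{lem}

\begin{proof}
Recall that $K_0(R)=\R$ and $K_1(R)=0,$ that $K$-theory is continuous, and that
separable \CA s have countable $K$-groups. So there are separable \SCA s
$C^*(A,B)=D_1\subset D_2\subset\cdots$ of $R$ such that $K_1(D_n)$ and the kernel of
$\tau_*$ on $K_0(D_n)$ are sent to zero in $K_*(D_{n+1}),$ and
$\Q\,\tau_*(K_0(D_n))\subset\tau_*(K_0(D_{n+1})).$ Let $D$ be the closure of their
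union. Then $K_1(D)=0,$ and $\tau_*$ identifies $K_0(D)$ with a divisible subgroup of
$\R$ containing $\D.$

The inclusion of $B$ in $Z$ as constant functions is a homotopy equivalence.
The six-term sequence of $0\to I\to Z\to D\to0$ therefore shows that
$K_0(I)=0$ and $K_1(I)=K_0(D)/\D,$ the exponential map being the quotient map.
Restrict this extension to $A$:
$$
0\to I\to Y\to A\to0,\qquad Y=\{f\in Z:f(0)\in A\}.
$$
Its boundary maps vanish by naturality, since $\tau_*(K_0(A))\subset\D.$
The groups $K_*(I)$ are divisible. By \ref{UCT} there is a homomorphism
$\gamma:A\to L(I\otimes H)$ such that the assignment
$$
a\mapsto\diag(f,\,0,\,\gamma(a))\in L\big(I\otimes(\C\oplus H\oplus H)\big)
\qquad(f\in Y,\ f(0)=a)
$$
agrees with a homomorphism modulo compact operators. This remains true after
adding the summand $1\otimes a.$ By \ref{Kas} it is therefore true of
$a\mapsto\diag(f,0,1\otimes a).$ Since $A$ annihilates the infinite dimensional space
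$(1-p)H,$ some unitary $H\oplus H\to H$ carries $\diag(0,a)$ to $a$ for all
$a\in A.$ So we may drop the zero summand. We obtain a homomorphism
$\theta:A\to M(I\otimes\K)$ satisfying (\ref{theta}). As $I$ is an essential ideal of
$Z,$ the algebra $Z\otimes L(\hat H)$ is a \SCA\ of $M(I\otimes\K),$ and by
(\ref{theta}) it contains $\theta(A).$
\end{proof}

\section{AF-embedding of subalgebras of $R$}

\begin{thm}\label{Emb}
Let $\D,$ $B$ and $R$ be as in {\rm\ref{B}} and let $p\ne1$ be a projection of $R.$
Let $A\in\mathcal N$ be a \SCA\ of $pRp$ with $\tau_*(K_0(A))\subset\D.$
Then there is a monomorphism $\phi:A\to B$ with $\tau\circ\phi=\tau|_A.$
\end{thm}

\begin{proof}
Fix $D$ and $\theta$ as in \ref{Split}. Suppose that $\Theta$ is admissible, that
$T\in\Sep$ contains $\Theta(Z),$ and that $y$ is a trace vector for $T.$ Then
$\Theta(I)\subset J_T,$ and (\ref{theta}) gives
$$
(\Theta\otimes\id)(\theta(a))\in(\Theta(f)\oplus a)+J_T\otimes\K,\qquad\lambda(\Theta(f))=a.
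$$
This element lies in $T^\sharp,$ and \ref{Abs} shows that
$$
\psi_{\Theta,y}=\Gamma_y\circ(\Theta\otimes\id)\circ\theta
$$
is a lifting. It does not depend on $T.$ For fixed $T$ it is point-norm
continuous in each of $\Theta$ and $y.$ By (\ref{rstar}) and (\ref{Gamma}) we have
$r^*\circ\Gamma_y=\Gamma_{r^*(y)}\circ(r^*\otimes\id)$ on $T^\sharp,$ whence
$$
r^*\circ\psi_{\Theta,y}=\psi_{r^*\circ\Theta,\,r^*(y)}.
$$

Now let $\Theta$ be given by \ref{Cyl}, and fix $T$ and $y$ as above. Given $r,$ let
$\Theta_s$ be a homotopy of admissible homomorphisms from $\Theta_0=\Theta$ to
$\Theta_1=r^*\circ\Theta.$ Let $y'$ be a trace vector for a member of $\Sep$ which
contains $T,$ $r^*(T)$ and all $\Theta_s(Z).$ In the list
$$
\psi_{\Theta_0,\,y},\qquad\psi_{\Theta_0,\,y'},\qquad\psi_{\Theta_1,\,y'},\qquad
\psi_{\Theta_1,\,r^*(y)},
$$
each lifting is homotopic to the next. The middle homotopy is
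$\psi_{\Theta_s,y'}.$ The other two come from paths of trace vectors for $T$ and
for $r^*(T),$ which exist by \ref{exist}. By \ref{Uni}, $\psi_{\Theta,y}$ and
$r^*\circ\psi_{\Theta,y}$ are approximately unitarily equivalent. Now \ref{Int}
gives $\phi,$ which is injective because $\tau$ is faithful on $R.$
\end{proof}

\section{Crossed products}

Let $\Lambda$ be an action of a countable abelian group $G$ on a unital \CA\ $C,$
and let $t$ be a faithful invariant tracial state. Composing $t$ with the
canonical conditional expectation gives a faithful tracial state of
$C\rtimes_\Lambda G,$ again denoted by $t.$ We write $u_g$ for the canonical unitaries.

The next lemma is a consequence of Connes' theorem (\cite{Co}), but the standard
odometer construction proves it directly.

\begin{lem}\label{Hyp}
Let $\Lambda$ be an action of $\Z^k$ on a unital AH-algebra $C,$ with a faithful
invariant tracial state $t.$ Then $(C\rtimes_\Lambda\Z^k,t)$ has a unital trace
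preserving embedding into the hyperfinite {\rm II}$_1$ factor.
\end{lem}

\begin{proof}
Let $N$ be the weak closure of $C$ in the GNS representation of $t.$ The weak
closure of the image of each building block of $C$ is a finite direct sum of
matrix algebras over abelian von Neumann algebras. Hence $N$ is hyperfinite.

Let $\Z^k$ act by translation on $\Omega=\varprojlim(\Z/2^n)^k,$ with Haar measure, and let
$$
M=(N\,\bar\otimes\,L^\infty(\Omega))\rtimes\Z^k
$$
be the von Neumann crossed product of the diagonal action. The natural map
$C\rtimes_\Lambda\Z^k\to M$ preserves the traces, so it is injective. By \ref{B} it
remains to show that $M$ is hyperfinite.

Put $F_n=\{0,\dots,2^n-1\}^k$ and let $e_n$ be the characteristic function of $2^n\Omega.$
The projections $u_ge_nu_g^*$ ($g\in F_n$) have sum $1,$ so
$$
M^{(n)}=\sum_{g,g'\in F_n}u_g\,Ne_n\,u_{g'}^*
$$
is isomorphic to a matrix algebra over $N,$ and is hyperfinite. It contains $N$
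and the functions on $\Omega/2^n\Omega.$ For $s\in\Z^k$ it also contains
$u_s(u_ge_nu_g^*)$ whenever $g$ and $g+s$ lie in $F_n.$ The proportion of such $g$ in
$F_n$ tends to $1.$ Hence the $\|\cdot\|_2$-distance from $xfu_s$ to $M^{(n)}$ tends
to $0$ for each $x\in N$ and each locally constant function $f$ on $\Omega.$ These
elements span a $\|\cdot\|_2$-dense subspace of $M,$ so $M$ is hyperfinite.
\end{proof}

\begin{thm}[Lin]\label{MT}
For an action $\Lambda$ of a finitely generated abelian group $G$ on a unital
AH-algebra $C,$ the following are equivalent.

{\rm(1)} $C\rtimes_\Lambda G$ embeds into a unital simple AF-algebra.

{\rm(2)} $C$ has a faithful $\Lambda$-invariant tracial state $t.$

\noindent Given $t,$ one can choose the embedding to be unital, and the AF-algebra to
have a unique tracial state which restricts to $t.$
\end{thm}

\begin{proof}
A unital simple AF-algebra has a tracial state, which is faithful by
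simplicity. If (1) holds, restrict it to $C$ and normalize. The result is
invariant because $\Lambda$ is implemented by the unitaries $u_g.$ This proves (2).

Assume (2). Write $G=\Z^k\oplus G_0$ with $G_0$ finite, and put $A=C\rtimes_\Lambda\Z^k.$
Then $A\in\mathcal N$ by \ref{AH}. Let $\D$ be the rational span of $t_*(K_0(A)),$ and
take $B$ and $R$ as in \ref{B}. Let $p\in R$ be a projection of trace $1/2.$ Since
$pRp\cong R,$ \ref{Hyp} allows us to assume that $A\subset pRp$ and $\tau|_A=t/2.$
By \ref{Emb} there is a monomorphism $\phi:A\to B$ with $\tau\circ\phi=t/2.$ The corner
$B_1=\phi(1)B\phi(1)$ is a unital simple AF-algebra with a unique tracial state, and
$\phi:A\to B_1$ is unital and trace preserving.

Finally, $C\rtimes_\Lambda G=A\rtimes_\alpha G_0$ for a $t$-preserving action $\alpha.$
The regular representation
$$
a\mapsto\sum_{g\in G_0}\phi(\alpha_{-g}(a))\otimes e_{g,g},\qquad
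u_s\mapsto\sum_{g\in G_0}1\otimes e_{g+s,g}\qquad(a\in A,\ s\in G_0)
$$
is a unital homomorphism into $B_1\otimes M_{|G_0|}.$ It preserves the tracial
states, and so it is injective.
\end{proof}

\begin{cor}[Lin]
Let $\Z^k$ act by homeomorphisms on a compact metric space $X.$ An embedding of
$C(X)\rtimes\Z^k$ into a unital simple AF-algebra exists precisely when $X$ carries
an invariant Borel probability measure of full support.
\end{cor}

\begin{proof}
The space $X$ is an inverse limit of finite polyhedra, so $C(X)$ is an
AH-algebra. Its faithful tracial states are the probability measures of full
support.
\end{proof}

\begin{rem}
If Connes' theorem is used in place of \ref{Hyp}, then \ref{Emb} embeds every
$A\in\mathcal N$ with a faithful tracial state into a unital simple AF-algebra.
This is the nuclear case of Theorem A of \cite{S2}. We have not reproved the exact
case of that theorem, nor the classification of embeddings in \cite{S2}.
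\end{rem}

\end{document}
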